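\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\Oper}{\operatorname{Oper}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\colim}{\operatornamewithlimits{colim}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{A short proof of the model structure\\ on operads in orthogonal spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We simplify the proof of Kro's theorem that operads in orthogonal spectra,
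and their left modules, inherit the positive stable model structure. His
symmetric functor is shown to be a fibrant replacement without constructing
any homotopy. The case of reduced operads is deduced formally from that of
positive operads.

\section{Introduction}

When a symmetric monoidal category carries a model structure, one would like
its operads to inherit that structure arity by arity. This was achieved for
simplicial sets by Rezk~\cite{Rez96}, for chain complexes by
Hinich~\cite{Hin97}, and under general axioms by Berger and
Moerdijk~\cite{BM03}. Kro~\cite{Kro07} extended the axioms to enriched
categories and applied them to orthogonal spectra, and White and
Yau~\cite{WY15} carried his proof over to equivariant spectra. For symmetric
spectra, the proofs in \cite{EM06,Har09,GV10,PS14} rest on filtering pushouts
of algebras and analysing the symmetric group actions on the layers. For
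orthogonal spectra, Kro's proof is the simplest we know of.

This note gives a simpler one. It covers the axiomatic theorems
(\ref{thm:oper} and~\ref{thm:mod}), the symmetric fibrant replacement functor
$T$ (theorem~\ref{thm:T}), and the model structures in orthogonal spectra
(theorem~\ref{thm:main}). We keep Quillen's path-object argument, the
convolutions of Berger and Moerdijk, and Kro's definition of $T$. Three steps
are different.

The first concerns reduced operads, for which Kro repeats the argument over
the sphere spectrum, with a second replacement functor and a second
convolution. We show in section~\ref{sec:general} that discarding arity $0$
preserves the relevant lifting properties. For orthogonal spectra, neither
the second functor nor a Hopf interval is then needed. The closest precedents
are Fresse's comparison of cofibrations of unitary and non-unitary
operads~\cite[section~II.8.4]{Fre17}, and the use in~\cite{DH17} of a right
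adjoint to the forgetful functor on cyclic operads.

The second is the homotopical core of the theorem. To prove that $TX$ is
fibrant, Kro introduces a topological category of pairs of oriented inner
product spaces, and uses the connectivity of its morphism spaces to make a
ladder commute up to homotopy. Another such argument is required for the map
$X\to TX$. In section~\ref{sec:spectra} both facts come from two
observations about positive levels: there $T$ turns stable equivalences into
level equivalences, and it does not change fibrant objects up to level
equivalence. This way of reasoning is familiar from the study of semistable
symmetric spectra~\cite[section~5.6]{HSS00}.

Finally, the small object argument for spaces requires cell attachments to be
closed inclusions. Kro's preprint passes over this point, which is usually
settled by a filtration. We settle it by embedding an operad in its cone.

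\section{Model structures for operads and left modules}\label{sec:general}

Let $(\V,\otimes,I)$ and $(\E,\wedge,S)$ be closed symmetric monoidal model
categories, with $I$ cofibrant and $\E$ cofibrantly generated. As
in~\cite{Kro07}, $\E$ is a symmetric monoidal $\V$-category with tensors
$K\odot X$ and cotensors $X^K$. Thus there are associative, unital and
symmetric pairings $X^K\wedge Y^L\to(X\wedge Y)^{K\otimes L}$. We assume the
\emph{pullback-cotensor axiom}: for a fibration $X\to Y$ and a cofibration
$K\to L$, the map $X^L\to Y^L\times_{Y^K}X^K$ is a fibration, and it is
trivial when one of the two given maps is.

An \emph{interval} is a factorization $I\sqcup I\to H\to I$ of the folding map
into a cofibration and a weak equivalence. Its endpoints
$e_0,e_1\colon I\to H$ are trivial cofibrations. It is a \emph{commutative
Hopf interval} if the factorization is one of bimonoids with commutative
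multiplication, where $I\sqcup I$ is spanned by the multiplicative monoid
$\{0,1\}$.

An operad $\cP$ in $\E$ is \emph{positive} if $\cP(0)=\emptyset$; we then
ignore arity $0$. It is \emph{reduced} if $\cP(0)=S$, and maps of reduced
operads are the identity in arity $0$. We write $\cP_+$ for the positive part
of $\cP$, and $\Com$ for the operad with $\Com(n)=S$. A left $\cP$-module is
a symmetric sequence $M$ with an action
\[
\cP(k)\wedge M(n_1)\wedge\dots\wedge M(n_k)\to M(n_1+\dots+n_k).
\]
Keeping only the arities $n\le d$ gives the \emph{$\cP$-forms of order $d$},
which for $d=0$ are the \emph{$\cP$-algebras}.

Let $\D$ be the category of all, of positive, or of reduced operads, or that
of left modules, forms of order $d$, or algebras over an operad. Define weak
equivalences and fibrations in $\D$ aritywise. If they belong to a model
structure, it is called \emph{transferred}. A map is a \emph{cofibration} if
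it has the left lifting property for all trivial fibrations, and
\emph{anodyne} if it has that property for all fibrations.

It is standard that $\D$ is complete and cocomplete, and that its forgetful
functor to a product of copies of $\E$ (of $\E/S$ for reduced operads) has a
left adjoint and preserves filtered colimits; compare
\cite[section~3]{BM03}. By Kan's transfer
theorem~\cite[theorem~11.3.2]{Hir03}, the transferred model structure
therefore exists under two conditions:
\begin{itemize}
\item[(S)] The domains of the generating cofibrations and generating trivial
cofibrations of $\E$ are small relative to the components of cofibrations
in $\D$.
\item[(A)] Every anodyne map in $\D$ is a weak equivalence.
\end{itemize}

By a \emph{symmetric functor} we mean a lax symmetric monoidal endofunctor
$G$ with a monoidal transformation $\eta\colon\id\to G$. A symmetric functor
on $\E$ acts aritywise on each $\D$ other than reduced operads, and $\eta$
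becomes a morphism of $\D$. For modules, $\cP$ acts on $GM$ through
$\cP\to G\cP$. If all $GX$ are fibrant and $\eta$ is a weak equivalence, then
$G$ is a \emph{symmetric fibrant replacement functor}.

The next two results are \cite[theorems~2.1 and~2.2]{Kro07}. In them,
cofibrant generation has the meaning of \cite[section~2.5]{BM03}, on which
Kro's proof relies: the generators have small domains. This serves only to
ensure (S).

\begin{Thm}\label{thm:oper}
Let $\V$ have a commutative Hopf interval. If $\E$ has a symmetric fibrant
replacement functor, then positive operads carry a transferred model
structure. If $\E/S$ or $\E$ has one, then so do reduced operads.
\end{Thm}

\begin{Thm}\label{thm:mod}
Let $\E$ have a symmetric fibrant replacement functor. Let $\cQ$ be an operad
in $\V$, and $I\sqcup I\to H\to I$ an interval of $\cQ$-coalgebras. Let $\cP$
be an operad in $\E$ with an operad map $j\colon\cP\to\cQ\odot\cP$ that
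splits the projection given by the coalgebra $I$. Then left modules, forms
and algebras over $\cP$ carry transferred model structures.
\end{Thm}

The splitting is implicit in~\cite{Kro07}, where it is needed to identify the
module $M^I$ with $M$. Two preparations precede the common proof. The first
is Quillen's argument~\cite[section~II.4]{Qui67}. Say that $\D$ \emph{has
paths} if there are intervals $H_n$ such that $Z^H(n)=Z(n)^{H_n}$ defines an
endofunctor of $\D$, for which the constant and endpoint maps
$Z\to Z^H\rightrightarrows Z$ are morphisms of $\D$.

\begin{Lem}\label{lem:path}
If $\D$ has paths and $\D/B$ has a fibrant replacement functor $(R,\eta)$,
then every anodyne map $i\colon X\to Y$ over $B$ is a weak equivalence.
\end{Lem}

\begin{proof}
Put $Z=RY$ and $Z'=Z^H\times_{B^H}B$. By the pullback-cotensor axiom and base
change, the endpoint map $(p_0,p_1)\colon Z'\to Z\times_BZ$ is a fibration,
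and $p_0$ and $p_1$ are trivial fibrations.

Lifting $i$ against $RX\to B$ gives $r\colon Y\to RX$ over $B$ with
$ri=\eta_X$. The maps $Ri\circ r$ and $\eta_Y$ agree on $X$. So the constant
path $X\to Z'$ extends to a map $h\colon Y\to Z'$ with $p_0h=Ri\circ r$ and
$p_1h=\eta_Y$. Hence $h$ and $Ri\circ r$ are weak equivalences. So is $ri$,
and the two-out-of-six property shows that $i$ is one.
\end{proof}

\begin{Prop}\label{prop:reduce}
The functor $\cP\mapsto\cP_+$ from reduced to positive operads preserves
anodyne maps and cofibrations. In particular, each of \textup{(S)} and
\textup{(A)} passes from positive to reduced operads.
\end{Prop}

\begin{proof}
Index operads by finite sets, so that a map $f\colon A\to K$ with fibres
$A_k$ gives a composition
$\gamma_f\colon\cP(K)\wedge\bigwedge_k\cP(A_k)\to\cP(A)$. Positive operads
use only surjections of non-empty sets.

Let $\cP$ be reduced. Inserting $\cP(\emptyset)=S$ into the inputs outside
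$J\subseteq A$ defines $\pr_J\colon\cP(A)\to\cP(J)$. Associativity gives
\begin{equation}\label{eq:pr}
\pr_J\circ\,\gamma_f
=\gamma_{f|J}\circ\Big(\pr_{f(J)}\wedge\bigwedge_{k}\pr_{J\cap A_k}\Big).
\end{equation}
Here $f|J$ is the surjection $J\to f(J)$, and the factors with $k\notin f(J)$
land in $S$ and are absorbed. In particular $\pr_\emptyset$ is an operad map
$\cP\to\Com$, and all $\pr_J$ are maps over $S$.

Now read \eqref{eq:pr} as a definition. For a positive operad $X$ over
$\Com_+$, put
\[
\widehat X(A)=\prod_{\emptyset\ne J\subseteq A}X(J)
\qquad\text{(product in $\E/S$)}.
\]
Let $\pr_J$ be the projections and $\pr_\emptyset$ the map to $S$. The right
side of \eqref{eq:pr} uses only compositions in $X$ and is a map over $S$, so
it defines $\gamma_f$ on $\widehat X$. Bijections act in the evident way, and
the unit is that of $\widehat X(1)=X(1)$. The $J$-component of associativity
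for $A\xrightarrow{f}K\xrightarrow{g}L$ is associativity in $X$ for
$J\to f(J)\to gf(J)$. The unit and equivariance laws likewise hold in each
component. Since $\widehat X(\emptyset)=S$, we have a reduced operad.

By \eqref{eq:pr} there are natural operad maps
\[
\rho=(\pr_J)_J\colon\cP\to\widehat{\cP_+},\qquad
\pi=\pr_A\colon(\widehat X)_+\to X,\qquad\text{with }\pi\rho_+=\id.
\]
Moreover $X\mapsto\widehat X$ preserves fibrations and trivial fibrations,
since products in $\E/S$ do.

Let $i\colon\cP\to\cP'$ be anodyne, and consider a lifting problem for $i_+$
against a fibration. After a pullback, it consists of a fibration
$q\colon X\to\cP'_+$ and a map $a\colon\cP_+\to X$ with $qa=i_+$. Regard $X$
as lying over $\Com_+$ through $q$. Lifting $i$ against $\widehat q$ gives
$l\colon\cP'\to\widehat X$ with $li=\widehat a\rho$ and $\widehat q\,l=\rho$.
Then $\pi l_+i_+=a$ and $q\pi l_+=\id$, so $\pi l_+$ solves the problem. For
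a cofibration $i$, argue in the same way with $q$ a trivial fibration.
\end{proof}

The remainder of this section is not needed for orthogonal spectra.

\begin{proof}[Proof of theorems \ref{thm:oper} and \ref{thm:mod}]
Only (A) has to be shown. Paths are supplied by the convolutions of
\cite[section~1]{BM03}, which we spell out.

For positive operads, let $H$ be the Hopf interval and put
$H_A=H^{\otimes A}$, with endpoints $e_0^{\otimes A}$ and $e_1^{\otimes A}$.
As $A\neq\emptyset$, the pushout-product axiom makes
$I\sqcup I\to(I\sqcup I)^{\otimes A}\to H_A$ a cofibration and each endpoint
a trivial cofibration. So $H_A$ is an interval. For a surjection
$f\colon A\to K$, multiplication along the fibres is a comonoid map
$f_*\colon H_A\to H_K$, and $(gf)_*=g_*f_*$. Therefore the maps
\[
\delta_f=(f_*\otimes1)\Delta\colon H_A\to H_K\otimes\bigotimes_kH_{A_k}
\]
are coassociative, counital and equivariant. This makes $Z^H$ a positive
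operad: pair the cotensors, compose in $Z$, and restrict along $\delta_f$.
The maps $e_0$, $e_1$ and $H\to I$ are comonoid maps that preserve non-empty
products, so they induce operad maps $Z\to Z^H\rightrightarrows Z$.

If $\E$ has the replacement functor, lemma~\ref{lem:path} with $B$ terminal
proves (A) for positive operads, hence for reduced ones. If $\E/S$ has it,
then it acts on positive operads in $\E/S$, that is, on positive operads over
$\Com_+$. An anodyne map $i$ of reduced operads gives an anodyne map $i_+$
over $\Com_+$ by proposition~\ref{prop:reduce}, and the lemma applies with
$B=\Com_+$.

For modules, forms and algebras, put $H_n=H$. The action on $M$ and the
coaction $\cQ(k)\otimes H\to H^{\otimes k}$ give an action
\[
\big(\cQ(k)\odot\cP(k)\big)\wedge\bigwedge_{s=1}^kM(n_s)^H
\to\cQ(k)\odot M(n)^{H^{\otimes k}}\to M(n)^H,\qquad n=\sum_s n_s,
\]
which we restrict along $j$. This is natural in the coalgebra and returns $M$
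for the coalgebra $I$. So $\D$ has paths, and the lemma applies with $B$
terminal.
\end{proof}

\begin{Rem}
Proposition~\ref{prop:reduce} also avoids two difficulties in the direct
treatment of reduced operads in \cite{BM03,Kro07}. A replacement functor $R$
on $\E/S$ need not satisfy $RS=S$. Also, $e_0$ does not preserve the empty
product, so evaluation at $e_0^{\otimes A}$ need not commute with the
insertion of constants.
\end{Rem}

\section{Operads in orthogonal spectra}\label{sec:spectra}

Now $\V$ is the category of compactly generated weak Hausdorff spaces. We use
two standard facts, compare \cite[section~2.4]{Hov99}. Compact spaces are
small relative to closed inclusions. The homotopy groups of the reduced
telescope of a sequence of based spaces are the colimits of those of its
terms, because a compact subset lies in a finite telescope, which deformation
retracts to its last term.

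Let $\E$ be the category of orthogonal spectra. We write the structure map
$X(V)\wedge S^U\to X(V\oplus U)$ as $x\cdot u$, and suppress the canonical
reorderings of direct summands. A map $X\wedge Y\to Z$ amounts to
$O(V)\times O(W)$-equivariant pairings $X(V)\wedge Y(W)\to Z(V\oplus W)$,
written $xy$, which are \emph{bilinear}:
\[
(x\cdot u)y=(xy)\cdot u=x(y\cdot u).
\]
Put $\pi_qX=\colim_m\pi_{q+m}X(\R^m)$. Call $X$ a \emph{positive
$\Omega$-spectrum} if $X(V)\to\Omega^UX(V\oplus U)$ is a weak equivalence for
all $U$ and all $V\ne0$. Like Kro, we start from the positive stable model
structure.

\begin{Thm}[{\cite[sections 8, 9 and 14]{MMSS01}}]\label{thm:mmss}
Orthogonal spectra form a proper, cofibrantly generated model category
satisfying the pushout-product and pullback-cotensor axioms. Its weak
equivalences are the $\pi_*$-isomorphisms, and its fibrant objects are the
positive $\Omega$-spectra. The domains of both sets of generators are finite
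colimits of free spectra on finite based CW complexes.
\end{Thm}

These domains are thus small relative to levelwise closed inclusions.

We recall Kro's functor. Write $nV=\R^n\otimes V$ and
\[
T_nX(V)=\Omega^{nV}X(V\oplus nV),
\]
with $O(V)$ acting by conjugation. For $f\in T_nX(V)$ and $g\in T_nY(W)$ set
\begin{align*}
(f\cdot w)(v',w')&=f(v')\cdot(w,w'),\\
(fg)(v',w')&=f(v')\,g(w'),\\
(\tau f)(v',v)&=f(v')\cdot v,
\end{align*}
where $v\in S^V$, $w\in S^W$, $v'\in S^{nV}$ and $w'\in S^{nW}$. The first
two formulas use the isomorphism $(n+1)V\oplus(n+1)W\cong(n+1)(V\oplus W)$,
which is associative and symmetric.

The first formula makes $T_nX$ an orthogonal spectrum. The second is
bilinear, since all three expressions to be compared equal
$(f(v')g(w'))\cdot(u,u')$. It therefore defines a map
$T_nX\wedge T_nY\to T_n(X\wedge Y)$, which inherits associativity and
symmetry from the pairing $xy$. Its unit $S\to T_nS$ sends $w$ to the loop
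$w'\mapsto(w,w')$, and the product of $f$ with this loop is $f\cdot w$. The
map $\tau$ preserves units, and $\tau(fg)=(\tau f)(\tau g)$ because both
sides equal $(f(v')g(w'))\cdot(v,w)$. In particular $\tau$ is a map of
spectra. So
\[
\id=T_0\xrightarrow{\tau}T_1\xrightarrow{\tau}T_2\to\cdots
\]
is a sequence of lax symmetric monoidal functors and monoidal
transformations.

\begin{Def}
Let $TX$ be the reduced telescope of the $T_nX$. We present it as
\[
TX=\Big(\bigvee_{n\ge0}[n,\infty)_+\wedge T_nX\Big)\Big/\sim,
\]
where $(t,f)\sim(t,\tau f)$ for $f\in T_nX(V)$ and $t\ge n+1$. Put
$\eta(x)=(0,x)$.
\end{Def}

\begin{Thm}[{\cite[theorem~3.3]{Kro07}}]\label{thm:T}
The pair $(T,\eta)$ is a symmetric fibrant replacement functor.
\end{Thm}

\begin{proof}
Define $TX\wedge TY\to T(X\wedge Y)$ by
\[
(s,f)(t,g)=(\max(s,t),\,fg),
\]
where $f\in T_mX(V)$ and $g\in T_nY(W)$ are first moved by $\tau$ to stage
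$\max(m,n)$. This is a map of spectra on each pair of wedge summands. As
$\tau$ is monoidal, every stage between $\max(m,n)$ and $\max(s,t)$ gives the
same point, so the identifications are respected. Since $[0,\infty)$ is a
commutative monoid under $\max$ with unit $0$, the pair $(T,\eta)$ is a
symmetric functor.

Fix $V=\R^d$ with $d>0$.

(a) \emph{If $X\to Y$ is a weak equivalence, so is $TX(V)\to TY(V)$.} By
cofinality there are natural bijections
\[
\pi_qTX(V)\cong\colim_n\pi_{q+nd}X(\R^{d+nd})\cong\pi_{q-d}X,\qquad q\ge0.
\]
Other base points reduce to the trivial one by translation. Indeed, for
$n\ge1$ the spaces $T_nX(V)$ are loop spaces in the first coordinate, and
both $\tau$ and $T_nX(V)\to T_nY(V)$ are loop maps.

(b) \emph{If $Y$ is fibrant, then $\eta\colon Y(V)\to TY(V)$ is a weak
equivalence.} Each $\tau$ is $\Omega^{nV}$ applied to the weak equivalence
$Y((n+1)V)\to\Omega^VY((n+2)V)$.

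Given $X$, choose any weak equivalence $X\to Y$ with $Y$ fibrant. By (a) and
(b), both maps in
\[
TX\longrightarrow TY\longleftarrow Y
\]
are weak equivalences in all positive levels. Hence $TX$ is a positive
$\Omega$-spectrum, because $Y$ is. Both maps are also $\pi_*$-isomorphisms,
so $\eta\colon X\to TX$ is one by naturality and two-out-of-three.
\end{proof}

\begin{Lem}\label{lem:cone}
In each $\D$ other than reduced operads, a cofibration $i\colon X\to Y$ is a
closed inclusion in every arity and level.
\end{Lem}

\begin{proof}
Under multiplication, $[0,1]$ with base point $0$ is a commutative monoid in
based spaces. So the cone $CX=[0,1]\wedge X$ is a symmetric functor, and its
coaugmentation $\eta(x)=1\wedge x$ is a levelwise closed inclusion. All
spaces of $CX$ are contractible, so $CX\to *$ is a trivial fibration in $\D$.
Hence there is a map $g\colon Y\to CX$ with $gi=\eta$. In each arity and
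level, $i$ and $\eta^{-1}g$ exhibit $X$ as a retract of the closed subspace
$g^{-1}(\eta X)$ of $Y$. In $\V$ the inclusion of a retract is closed, being
an equalizer.
\end{proof}

\begin{Thm}\label{thm:main}
The positive stable model structure on orthogonal spectra transfers to
reduced operads, to positive operads, and to all operads. For every operad
$\cP$ it transfers to left $\cP$-modules, to $\cP$-forms of any order, and to
$\cP$-algebras.
\end{Thm}

\begin{proof}
We check (S) and (A). By proposition~\ref{prop:reduce} we may leave out
reduced operads. Lemma~\ref{lem:cone} gives (S). Pointwise multiplication of
paths makes $X\mapsto X^{[0,1]}$ a symmetric functor with monoidal endpoint
maps, so $\D$ has paths. Theorem~\ref{thm:T} gives $\D$ a fibrant replacement
functor. Lemma~\ref{lem:path} with $B=*$ now gives (A).
\end{proof}

\begin{Rem}
We did not need Kro's replacement functor $\widetilde T$ on $\E/S$
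\cite[theorem~3.5]{Kro07}, but its properties follow formally. Given
$X\to S$, the map $TX\times_{TS}(TS)^{[0,1]}\to TS$ is a fibration, since
$TX$ and $TS$ are fibrant. Its pullback along $\eta\colon S\to TS$ is
$\widetilde TX\to S$, and $X\to\widetilde TX$ is a weak equivalence by right
properness. The functor $\widetilde T$ is symmetric because it is a limit of
lax symmetric monoidal functors along monoidal transformations.
\end{Rem}

\begin{thebibliography}{MMSS01}

\bibitem[BM03]{BM03}
C.~Berger and I.~Moerdijk, \emph{Axiomatic homotopy theory for operads},
Comment. Math. Helv. \textbf{78} (2003), 805--831.

\bibitem[DH17]{DH17}
G.~C. Drummond-Cole and P.~Hackney, \emph{A criterion for existence of
right-induced model structures}, arXiv:1712.07787.

\bibitem[EM06]{EM06}
A.~D. Elmendorf and M.~A. Mandell, \emph{Rings, modules, and algebras in
infinite loop space theory}, Adv. Math. \textbf{205} (2006), 163--228.

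\bibitem[Fre17]{Fre17}
B.~Fresse, \emph{Homotopy of operads and Grothendieck--Teichm\"uller groups},
Math. Surveys Monogr., vol.~217, Amer. Math. Soc., 2017.

\bibitem[GV10]{GV10}
J.~J. Guti\'errez and R.~M. Vogt, \emph{A model structure for coloured
operads in symmetric spectra}, arXiv:1006.2316.

\bibitem[Har09]{Har09}
J.~E. Harper, \emph{Homotopy theory of modules over operads in symmetric
spectra}, Algebr. Geom. Topol. \textbf{9} (2009), 1637--1680.

\bibitem[Hin97]{Hin97}
V.~Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra
\textbf{25} (1997), 3291--3323; erratum, arXiv:math/0309453.

\bibitem[Hir03]{Hir03}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math.
Surveys Monogr., vol.~99, Amer. Math. Soc., 2003.

\bibitem[Hov99]{Hov99}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr., vol.~63, Amer.
Math. Soc., 1999.

\bibitem[HSS00]{HSS00}
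M.~Hovey, B.~Shipley, and J.~Smith, \emph{Symmetric spectra}, J. Amer. Math.
Soc. \textbf{13} (2000), 149--208.

\bibitem[Kro07]{Kro07}
T.~A. Kro, \emph{Model structure on operads in orthogonal spectra}, Homology
Homotopy Appl. \textbf{9} (2007), no.~2, 397--412. Our numbering and comments
refer to the preprint arXiv:math/0703838.

\bibitem[MMSS01]{MMSS01}
M.~A. Mandell, J.~P. May, S.~Schwede, and B.~Shipley, \emph{Model categories
of diagram spectra}, Proc. London Math. Soc. (3) \textbf{82} (2001),
441--512.

\bibitem[PS14]{PS14}
D.~Pavlov and J.~Scholbach, \emph{Symmetric operads in abstract symmetric
spectra}, arXiv:1410.5699.

\bibitem[Qui67]{Qui67}
D.~G. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math., vol.~43,
Springer, 1967.

\bibitem[Rez96]{Rez96}
C.~Rezk, \emph{Spaces of algebra structures and cohomology of operads}, PhD
thesis, MIT, 1996.

\bibitem[WY15]{WY15}
D.~White and D.~Yau, \emph{Right Bousfield localization and operadic
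algebras}, arXiv:1512.07570.

\end{thebibliography}

\end{document}
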